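\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title[The length of a Garside element]{The Euler class and the length of a Garside element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charney, Meier and Whittlesey showed that the cohomological dimension of a Garside group is at most the length $\|\Delta\|$ of its Garside element, and asked whether equality can always be arranged. We show that it cannot, even if one passes to a subgroup of finite index and allows Garside groupoids, and that the gap can be arbitrarily large. The obstruction is a vanishing theorem like Bott's theorem for foliations: the $n$th power of the rational Euler class determined by $\Delta$ is zero if $\|\Delta\|\le 3n$. For Poincar\'e duality groups we prove a sharp lower bound for $\|\Delta\|$ in terms of the dimension and the center.
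\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove the theorem below. We write $\|\Delta\|$ for the greatest length of a factorization of a Garside element, and $\ell(G)$ for the least value of $\|\Delta\|$ among all weak Garside structures on all subgroups of finite index in $G$.

\begin{main}
Let $m\ge 1$.
\begin{enumerate}
\item There is a Garside group $G$, the fundamental group of a closed aspherical manifold, with $\cd G=3m$ and $\ell(G)=4m$.
\item There is a Garside group $G$ with infinite cyclic center such that $\cd G=2m+1$ and $\ell(G)\ge 3m+1$.
\end{enumerate}
\end{main}

Garside groups were introduced by Dehornoy and Paris \cite{dp} as a generalization of the Artin groups of finite type. Weak Garside groups are the vertex groups of the analogous groupoids \cite{bessiscat,book}. (Definitions are in \S\ref{sec:lattices}.) Extending work of Bestvina \cite{best}, Charney, Meier and Whittlesey built a $K(G,1)$ of dimension $\|\Delta\|$ for every Garside group, so that $\cd G\le\|\Delta\|$ \cite[3.6]{cmw}. The dual monoids of Bessis and of Brady and Watt \cite{bessis,bw} give equality for Artin groups of finite type. Question~3.7 of \cite{cmw} asks whether every Garside group has a monoid giving equality; its authors expected not.

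As posed, the question is sensitive to torsion in the central quotient, and torus knot groups already answer it (Example~\ref{ex:knots}). In those groups the gap closes in a subgroup of finite index. The Main Theorem gives gaps that survive every such change, starting in dimension three, the lowest possible.

The obstruction is the rational Euler class $e$ of the central extension determined by a power of $\Delta$. We represent $e$ by a cocycle on Bestvina's normal form complex that is supported where the length of maximal chains drops. It follows that $e^n\ne0$ forces $\|\Delta\|\ge 3n+1$, whereas the dimension alone would only give $2n+1$ (Theorem~\ref{thm:vanish}). Combined with a splitting of the lattice, the same cocycle shows that a Poincar\'e duality group satisfies
\[
\|\Delta\|\ \ge\ \cd G+\operatorname{rank}\ker\big(Z(G)\to H_1(G;\Q)\big)
\]
(Theorem~\ref{thm:pd}).

The vanishing theorem is modeled on Bott's \cite{bott}. Computing an Euler class from metrized cyclic orders goes back to Kontsevich \cite{kont}, and the cyclic structure of a Garside category appears in \cite{bessiscat}. The splitting is a groupoid version of Picantin's decomposition of Garside monoids \cite{pic}. The language of lattices with a $\Z$-action follows Haettel and Huang \cite{hh}, who also showed that the product of a closed hyperbolic surface group with $\Z$ is Garside \cite{hh2}. The examples for part (2) come from adapting Lang's study of injective hulls \cite{lang}.

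We do not settle the more prominent problem left open in \cite{cmw}, whether all braid groups are CAT(0) (see \cite{bm}).

\section{Garside groups and Garside lattices}\label{sec:lattices}

A \emph{Garside monoid} is an atomic cancellative monoid in which left and right divisibility are lattice orders, and which has an element $\Delta$ whose left and right divisors coincide, are finite in number, and generate. A \emph{Garside group} is the group of fractions of such a monoid.

\begin{defn}[Garside lattices]
A \emph{Garside lattice} is a lattice $L$ with an automorphism $x\mapsto x\Delta$ such that $x<x\Delta$, each interval $[x,x\Delta]$ is finite, and any $x,y$ satisfy $y\le x\Delta^N$ for some $N$. We let $\|\Delta\|$ be the greatest length of a chain in an interval $[x,x\Delta]$, and assume it is finite. A \emph{weak Garside structure} on a group $G$ is a free action on a Garside lattice that commutes with $\Delta$ and has finitely many orbits.
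\end{defn}

A Garside group acts in this way on itself, ordered by left divisibility. A vertex group of a Garside groupoid of finite type acts in this way on the morphisms leaving that vertex.

Call $(x,y)$ a \emph{step} if $x\le y\le x\Delta$. Any $x\le y$ are joined by a sequence of steps through the elements $y\wedge x\Delta^i$. So steps connect $L$, and all intervals are finite.

\begin{lem}\label{lem:central}
In a weak Garside structure, any automorphism $\phi$ of $L$ commuting with $G$ and $\Delta$ has a positive power that acts as a central element of $G$.
\end{lem}

\begin{proof}
Some power $\phi^s$ preserves each of the finitely many orbits of steps. It sends $x$ to $g_xx$ for a unique $g_x\in G$, and $g_x=g_y$ for every step $(x,y)$. Thus $g_x$ is constant. It is central because $\phi$ commutes with $G$.
\end{proof}

Our examples will be specified by their simple elements.

\begin{defn}[Germs]
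A \emph{germ} is a finite set $\D$ with a partial product, a unit $1$ and an element $\Delta\neq1$, such that
\begin{enumerate}
\item $(xy)z$ is defined exactly when $x(yz)$ is, and then they agree;
\item both cancellation laws hold, and $xy=1$ only if $x=y=1$;
\item there is an involution $x\mapsto x^*$ with $xx^*=x^*x=\Delta$;
\item left divisibility $\le$ is a lattice order.
\end{enumerate}
\end{defn}

The next result is a case of the theory of Garside germs \cite[Ch.~VI]{book}. We include a proof.

\begin{prop}\label{prop:germ}
The monoid $M$ presented by the products of a germ $\D$ is Garside. The element $\Delta$ is a central Garside element, and $\D$ is its set of divisors.
\end{prop}

\begin{proof}
For $x\le y$ define $x\backslash y$ by $x(x\backslash y)=y$. The product $xy$ is defined exactly when $y\le x^*$, and then $x^*=y(xy)^*$. Right divisibility is also a lattice order, since $*$ exchanges it with the opposite of $\le$.

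Let $x\in\D$ act on $\D\times M$ by
\[
x\cdot(t,g)=\big(xu,\,(u\backslash t)g\big),\qquad u=x^*\wedge t .
\]
Suppose $xy$ is defined. Then $x^*\wedge y(y^*\wedge t)=yv$, where $v=(xy)^*\wedge t$. So $x\cdot(y\cdot(t,g))$ and $(xy)\cdot(t,g)$ both equal $(xyv,(v\backslash t)g)$, and $M$ acts. Write $g\cdot(1,1)=(H(g),T(g))$, so that $g=H(g)T(g)$. We have $H(x)=x$ for $x\in\D$, hence $\D$ embeds in $M$. Every $x\in\D$ that left divides $g$ satisfies $x\le H(g)$. The formula $g=(x\backslash H(xg))\,T(xg)$ gives left cancellation, and right cancellation follows by symmetry.

The defining relations preserve the set of words whose product is defined in $\D$. So the divisors of $\Delta$ lie in $\D$, and $1$ is the only invertible element. Since $\Delta x=xx^*x=x\Delta$, the element $\Delta$ is central, and every element divides a power of it. Now $T(g)$ right divides $T(hg)$, and $T(\Delta^n)=\Delta^{n-1}$. By induction each divisor of $\Delta^n$ is a product of $n$ elements of $\D$. Hence every element has finitely many divisors, and $M$ is atomic.

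Two elements covering $g$ have the form $gx$ and $gy$ with $x,y\in\D$, and they have the join $g(x\vee y)$. By \cite[2.1]{bez}, a finite bounded poset in which any two covers of an element have a join is a lattice. This applies to the divisors of each $\Delta^n$, on either side.
\end{proof}

\section{The normal form complex and its Euler class}\label{sec:euler}

Let $L$ be a Garside lattice. The \emph{normal form complex} $X=X(L)$ has the $\Delta$-orbits as vertices. A set $\sigma$ of orbits is a simplex when its union $\widetilde\sigma\subset L$ is totally ordered. Thus $X$ is locally finite, of dimension $\|\Delta\|-1$. For a Garside group it is the complex studied in \cite{best,cmw}, and the argument of \cite[3.4]{cmw} carries over.

\begin{lem}\label{lem:contractible}
The complex $X$ is contractible.
\end{lem}

\begin{proof}
Fix $o\in L$, and represent each vertex by the element $y$ with $y\ge o$ and $y\not\ge o\Delta$. Adjacent vertices have representatives $x<y<x\Delta$. Build $X$ by adding vertices in increasing order of the size of $[o,y]$. A vertex $y\ne o$ is attached along the order complex of
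\[
\{x : o\vee y\Delta^{-1}\le x<y\}.
\]
This set is not empty, since $y=o\vee y\Delta^{-1}$ would give $y=o\vee y\Delta^{-N}$ for all $N$, and hence $y=o$. It has a least element, so its order complex is a cone.
\end{proof}

\begin{defn}[Capacity]
The \emph{capacity} $\lambda(\sigma)$ of a simplex is the greatest number of vertices of a simplex containing it.
\end{defn}

Thus $|\sigma|\le\lambda(\sigma)\le\|\Delta\|$, and $\lambda(\sigma)\ge\lambda(\tau)$ when $\sigma\subset\tau$. For $x<y$ let $w(x,y)$ be the greatest length of a chain in $[x,y]$. The gaps of $\widetilde\sigma$ in one period can be filled by chains independently, because the order is transitive. Therefore
\begin{equation}\label{eq:gaps}
\lambda(\sigma)=w(x_0,x_1)+\dots+w(x_k,x_0\Delta),
\end{equation}
where $x_0<\dots<x_k<x_0\Delta$ are consecutive in $\widetilde\sigma$.

A \emph{height} on $\sigma$ is a function $f_\sigma\colon\widetilde\sigma\to\Q$ with $f_\sigma(y)-f_\sigma(x)=w(x,y)/\lambda(\sigma)$ for all consecutive $x<y$. Heights are unique up to a constant, and $f_\sigma(x\Delta)=f_\sigma(x)+1$ by \eqref{eq:gaps}.

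\begin{lem}\label{lem:restrict}
If $\sigma\subset\tau$ and $\lambda(\sigma)=\lambda(\tau)$, then a height on $\tau$ restricts to a height on $\sigma$.
\end{lem}

\begin{proof}
For consecutive $x<y$ in $\widetilde\sigma$, the number $w(x,y)$ is at least the sum of $w$ over the gaps of $\widetilde\tau$ between $x$ and $y$. By \eqref{eq:gaps} the differences over one period add up to $\lambda(\sigma)-\lambda(\tau)=0$. So each difference is zero.
\end{proof}

Let $X'$ be the barycentric subdivision, with its vertices ordered by inclusion. Choose a family $f=(f_\sigma)$ of heights. A $\Delta$-invariant function on $\widetilde\sigma$ has an average $\av_\sigma$ over the vertices of $\sigma$. Define a $1$-cochain on $X'$ by $a_f(\sigma,\tau)=\av_\sigma(f_\tau-f_\sigma)$. Its coboundary is
\[
c(\sigma,\tau,\upsilon)=\av_\tau(f_\upsilon-f_\tau)-\av_\sigma(f_\upsilon-f_\tau).
\]
This cocycle does not depend on $f$, so it is invariant under every automorphism of $L$ that commutes with $\Delta$. By Lemma~\ref{lem:restrict},
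\begin{equation}\label{eq:support}
c(\sigma,\tau,\upsilon)=0\quad\text{unless}\quad\lambda(\tau)>\lambda(\upsilon).
\end{equation}

\begin{lem}\label{lem:euler}
Let a group $G$ act on $L$, commuting with $\Delta$. Let $A$ be a central subgroup in which each $z$ acts as $\Delta^{\chi(z)}$, and put $\Lambda=G/A$. Then the class of $c$ in the equivariant cohomology $H^2_\Lambda(X;\Q)=H^2(\Lambda;\Q)$ is, up to sign, the image under $\chi$ of the class of the extension $G\to\Lambda$.
\end{lem}

\begin{proof}
The families of heights form an affine space over $C^0(X';\Q)$. The group $G$ acts on it, with $zf=f-\chi(z)$ for $z\in A$. The map $f\mapsto a_f$ is equivariant, and $a_{f+u}=a_f+\delta u$. Choose lifts $\widetilde\gamma\in G$ of the elements $\gamma\in\Lambda$, let $\epsilon$ be the resulting extension cocycle, and put $b(\gamma)=\widetilde\gamma f-f$. Then
\[
\delta a_f=c,\qquad \gamma a_f-a_f=\delta b(\gamma),\qquad
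\gamma b(\gamma')-b(\gamma\gamma')+b(\gamma)=-\chi\epsilon(\gamma,\gamma').
\]
These equations say that $c$ is cohomologous to $\pm\chi\epsilon$ in the double complex $C^*(\Lambda;C^*(X';\Q))$.
\end{proof}

\begin{thm}\label{thm:vanish}
Let $G$ have a weak Garside structure, and let $z\in G$ be a central element acting as a positive power of $\Delta$. Put $\Lambda=G/\langle z\rangle$, and let $e\in H^2(\Lambda;\Q)$ be the Euler class of the extension. Then
\[
e^n\smile\beta=0\qquad\text{whenever}\qquad 3n+k\ge\|\Delta\|,
\]
for every $\Q\Lambda$-module $V$ and every $\beta\in H^k(\Lambda;V)$. Moreover, if $e^n\ne0$ then the maximal chains of the intervals $[x,x\Delta]$ have at least $n+1$ different lengths.
\end{thm}

\begin{proof}
The stabilizer in $G$ of a vertex of $X$ embeds in $\langle\Delta\rangle$ and contains $z$. So $\Lambda$ acts on $X'$ with finite stabilizers. By Lemma~\ref{lem:contractible}, the invariant cochains on $X'$ compute the cohomology of $\Lambda$ with coefficients in $\Q\Lambda$-modules, and the Alexander--Whitney formula computes cup products. By Lemma~\ref{lem:euler}, $c$ represents a nonzero multiple of $e$.

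Represent $\beta$ by a cocycle $b$, and put $d=2n+k$. The value of $c^n\smile b$ on $\sigma_0\subset\dots\subset\sigma_d$ is
\[
c(\sigma_0,\sigma_1,\sigma_2)\,c(\sigma_2,\sigma_3,\sigma_4)\cdots
c(\sigma_{2n-2},\sigma_{2n-1},\sigma_{2n})\,b(\sigma_{2n},\dots,\sigma_d).
\]
If this is nonzero, then by \eqref{eq:support} the capacity drops at least $n$ times along the flag. Hence
\[
\|\Delta\|\ge\lambda(\sigma_0)\ge\lambda(\sigma_d)+n\ge(d+1)+n=3n+k+1 .
\]
The last assertion follows because every capacity is the length of a maximal chain in some $[x,x\Delta]$.
\end{proof}

\section{Poincar\'e duality groups}\label{sec:pd}

When the center has rank greater than one, $\Delta$ accounts for only one of several Euler classes. We separate them by splitting the lattice.

\begin{prop}\label{prop:split}
Let $G$ have a weak Garside structure on $L$. Then it has one on a product $L_1\times\dots\times L_r$ of Garside lattices, with automorphisms $\Delta_1,\dots,\Delta_r$, such that
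\begin{enumerate}
\item $G$ acts factor by factor, commuting with each $\Delta_i$;
\item $Z(G)$ acts as a subgroup of finite index in $\langle\Delta_1,\dots,\Delta_r\rangle\cong\Z^r$;
\item $\|\Delta_1\|+\dots+\|\Delta_r\|\le\|\Delta\|$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the order-preserving maps $L\to L$ that commute with $G$ and $\Delta$. Choose one, $\phi$, whose image $L'$ has the fewest $G$-orbits, and let $E$ be the set of all such maps $L'\to L'$.

By minimality each $\psi\in E$ is onto. It is then bijective, since $G$ acts freely with finitely many orbits. For each $N$ it acts injectively, hence bijectively, on the finite set of orbits of pairs $x\le y\le x\Delta^N$ in $L'$. So $\psi^{-1}$ preserves order, and $E$ is a group. Following $\phi$ by the inverse of $\phi|_{L'}$ gives an order-preserving retraction $L\to L'$. Thus $L'$ is a Garside lattice, and its value of $\|\Delta\|$ is no larger than that of $L$. Replace $L$ by $L'$.

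The group $E$ is closed under pointwise joins and meets, so it is a lattice-ordered group. Its intervals are finite, because an element of $E$ is determined by its values at finitely many points. A lattice-ordered group with finite intervals is free abelian on its atoms, with the coordinatewise order \cite{birk}. Every element of $E$ lies below a power of $\Delta$. Hence there are finitely many atoms $\Delta_1,\dots,\Delta_r$, and their product is at most $\Delta$. Replace $\Delta$ by this product, which does not increase $\|\Delta\|$. The center of $G$ embeds in $E$, and it has finite index by Lemma~\ref{lem:central}. In particular no $\Delta_i$ fixes a point.

Put $\Theta_i=\Delta\Delta_i^{-1}$, and write $x\le_i y$ if $x\le y\Theta_i^N$ for some $N\geq0$. Let $L_i$ be the poset associated with this preorder. We claim that $L\to\prod L_i$ is an isomorphism. If $x\le_i y$ for every $i$, then $x\le y$, because $\bigwedge_i\Theta_i^N=1$ in $E$. Given $x_1,\dots,x_r\in L$, choose $N\ge0$ with $x_j\le x_i\Delta^N$ for all $i,j$, and put $x=\bigvee_j x_j\Theta_j^{-N}$. For $j\neq i$ we have
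\[
x_j\Theta_j^{-N}\le x_i\Delta_j^N\le x_i\Theta_i^N .
\]
So $x_i\Theta_i^{-N}\le x\le x_i\Theta_i^N$, and $x$ has the same image as $x_i$ in $L_i$. This proves the claim.

The preorders are $G$-invariant, and $\Delta_j$ acts trivially on $L_i$ for $j\ne i$. Lengths of longest chains add in a product, which gives (3).
\end{proof}

\begin{thm}\label{thm:pd}
Let $G$ be a Poincar\'e duality group, and let $\rho$ be the rank of the kernel of $Z(G)\to H_1(G;\Q)$. Then every weak Garside structure on $G$ satisfies $\|\Delta\|\ge\cd G+\rho$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:split}, and put $h_i=\|\Delta_i\|$ and $X_i=X(L_i)$. Choose central elements $z_i$ acting as positive powers of the $\Delta_i$. Let $A=\langle z_1,\dots,z_r\rangle$ and $\Lambda=G/A$. Then $\Lambda$ acts properly and cocompactly on the contractible complex $Y=\prod X_i'$.

The class of the extension has coordinates $e_1,\dots,e_r\in H^2(\Lambda;\Q)$. By the five-term exact sequence they span a subspace of dimension $\rho$, so at least $\rho$ of them are nonzero. By Lemma~\ref{lem:euler}, a nonzero multiple of $e_i$ is represented by the pullback to $Y$ of the cocycle $c_i$ on $X_i'$.

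The spectral sequence of the extension gives
\[
H^*_c(Y;\Q)=H^*(\Lambda;\Q\Lambda)=H^{*+r}(G;\Q G).
\]
So $\Lambda$ is a rational Poincar\'e duality group of dimension $d=\cd G-r$. By the K\"unneth formula each $H_c^*(X_i;\Q)$ is concentrated in a single degree $d_i\le h_i-1$, and $\sum d_i=d$.

We claim that $e_i=0$ if $d_i=h_i-1$. Let $T\subset X_i$ be the subcomplex of simplices of capacity $h_i$, and let $B=T\times\prod_{j\neq i}X_j'\subset Y$. By \eqref{eq:support}, $c_i$ vanishes on $T$. Hence $e_i$ comes from $H^2_\Lambda(Y,B;\Q)$.

The simplices of $X_i$ outside $T$ have dimension less than $d_i$. By the K\"unneth formula again, $H^k_c(Y,B;\Q)=0$ for $k\ge d$. The complex $C_c^*(Y,B;\Q)$ is a finite complex of finitely generated projective $\Q\Lambda$-modules, so it splits in these degrees. It follows that $H^d_\Lambda(Y,B;V)=0$ for every $\Q\Lambda$-module $V$. Therefore $e_i\smile\beta=0$ for all $\beta\in H^{d-2}(\Lambda;V)$. Taking $V$ to be the orientation module, Poincar\'e duality gives $e_i=0$.

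Thus $h_i\ge d_i+1$ for every $i$, and $h_i\ge d_i+2$ for at least $\rho$ values of $i$. Summing, $\|\Delta\|\ge d+r+\rho=\cd G+\rho$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{exmp}[Dimension two]\label{ex:knots}
Let $p<q$ be primes. The torus knot group $G=\langle a,b\mid a^p=b^q\rangle$ is Garside \cite{dp}, and $\cd G=2$. Take any Garside monoid for $G$. The elements $a$ and $b$ have finite order modulo a central power of $\Delta$, so each preserves a simplex of $X$ \cite[6.8]{cmw}. Hence $a^s$ and $b^t$ are conjugate to powers of $\Delta$ for some $1\le s,t\le\|\Delta\|$. If $\|\Delta\|<p$, then the image of $\langle\Delta\rangle$ in $\Z/p*\Z/q$ contains elements of orders $p$ and $q$, which is impossible. So $\|\Delta\|\ge p$.

Nevertheless every Garside group $G$ of dimension two has $\ell(G)=2$. Its quotient by a central power of $\Delta$ has rational dimension one, so it is virtually free \cite{dun}. Then $G$ is virtually $F\times\Z$ with $F$ free. The latter group comes from the germ $\{1,\Delta,x_1,x_1^*,\dots,x_n,x_n^*\}$, in which $\|\Delta\|=2$.
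\end{exmp}

\begin{exmp}[Brieskorn groups]\label{ex:brieskorn}
Let $p,q,r\ge3$. Let $\D$ consist of $1$, $\Delta$, and the symbols $a^i$, $b^j$, $c^k$ with $0<i<p$, $0<j<q$ and $0<k<r$. Powers of one letter are multiplied in the obvious way, up to $a^p=b^q=c^r=\Delta$. Apart from products with $1$, the only other products are
\[
ab=c^{r-1},\qquad bc=a^{p-1},\qquad ca=b^{q-1}.
\]
These three products have atoms as factors and coatoms as values. So they enter the associative law only through $abc=bca=cab=\Delta$, where it holds. The order consists of three chains together with the relations $a<c^{r-1}$, $b<a^{p-1}$ and $c<b^{q-1}$, and it is a lattice. By Proposition~\ref{prop:germ},
\[
H(p,q,r)=\langle a,b,c\mid a^p=b^q=c^r=abc\rangle
\]
is a Garside group with $\|\Delta\|=\max\{p,q,r\}$.

Take $H=H(3,3,4)$. It is the preimage of a hyperbolic triangle group in $\widetilde{SL}_2(\mathbb R)$, and so the fundamental group of a closed aspherical $3$-manifold \cite{milnor}. Since $\frac13+\frac13+\frac14\ne1$, we have $H_1(H;\Q)=0$, and the rational Euler class is nonzero. As $\|\Delta\|=4$, Theorem~\ref{thm:vanish} is sharp for $n=1$ and $k=0$.
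\end{exmp}

\begin{proof}[Proof of part (1) of the Main Theorem]
Let $G=H^m$. It is the fundamental group of a closed aspherical $3m$-manifold. The product monoid is Garside with $\|\Delta\|=4m$.

Let $G'$ have finite index in $G$. It is a Poincar\'e duality group of dimension $3m$, and it contains a subgroup $H'$ of finite index in each factor. By transfer, the rational Euler class of $H'$ is nonzero. So $H'\cap Z(H)$ dies in $H_1(H';\Q)$, and hence in $H_1(G';\Q)$. Thus $\rho\ge m$ for $G'$, and Theorem~\ref{thm:pd} gives $\|\Delta\|\ge 4m$ for every weak Garside structure on $G'$.
\end{proof}

\section{Curvature}\label{sec:curvature}

To apply Theorem~\ref{thm:vanish} with $n>1$ we need Garside groups whose Euler class has nonzero powers. Negative curvature supplies them. We complete an invariant order to a lattice, and bound the completion by an argument with cone types, as Lang does for Isbell's injective hull \cite{lang}.

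\begin{lem}\label{lem:hull}
Let $\widetilde\Gamma$ be a central extension of a torsion-free hyperbolic group $\Gamma$ by an infinite cyclic group $\langle z\rangle$. Then $\widetilde\Gamma$ has a weak Garside structure in which $z$ acts as $\Delta$.
\end{lem}

\begin{proof}
By Neumann and Reeves \cite{nr}, there is a section $s\colon\Gamma\to\widetilde\Gamma$ whose cocycle is bounded, say by $K$. Fix a finite symmetric generating set of $\Gamma$, with word metric $d$. Let $P$ be the monoid generated by $z$ and the elements $s(a)z^{K+1}$, where $a$ is a generator.

Give the directed edge $x\to xa$ the weight $j$ defined by $s(x)s(a)z^{K+1}=s(xa)z^j$. The weights lie between $1$ and $\kappa=2K+1$. Let $\mu(y,x)$ be the least weight of a path from $y$ to $x$. Then
\[
s(y)z^jP=\{s(x)z^i: i\ge\mu(y,x)+j\}.
\]
Call the function $\mu(y,\cdot)+j$ a \emph{cone} with apex $y$. Let $L$ be the set of functions $\Gamma\to\Z$ that are suprema of nonempty sets of cones, ordered pointwise. These correspond to the nonempty intersections of translates of $P$. So $\widetilde\Gamma$ acts on $L$, simply transitively on the cones, and $z$ acts by $f\mapsto f+1$. We take this map as $\Delta$.

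Every $f\in L$ satisfies $f(x)\le f(p)+\mu(p,x)$, and lies between two functions $\mu(1,\cdot)\pm N$. Hence $L$ is a lattice: the join is the maximum, and the meet is the supremum of the cones below both functions.

Let geodesic triangles in $\Gamma$ be $\theta$-slim. Paths of least weight are uniform quasigeodesics. So there is an integer $R$ with the following property \cite[III.H.1.7]{bh}. If $q$ is within $\theta$ of a geodesic $[y,x]$, then a path of least weight from $y$ to $x$ has a vertex within $R$ of $q$. In that case
\begin{equation}\label{eq:morse}
\mu(y,x)\ge\mu(y,q)+\mu(q,x)-C_0,\qquad C_0=2\kappa R .
\end{equation}
Suppose now that $\psi$ is a cone with apex $y$, and that $q$ is a vertex on a geodesic $[p,x]$. Then
\begin{equation}\label{eq:side}
\psi(q)-\psi(p)>C_0-d(p,q)\quad\Longrightarrow\quad q\text{ is within $\theta$ of }[y,x].
\end{equation}
Indeed, otherwise $q$ is within $\theta$ of $[y,p]$, and \eqref{eq:morse} contradicts the hypothesis.

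\smallskip
\emph{Every $f\in L$ is uniformly close to a cone.} Let $p$ minimize $f$, and put $\phi=\mu(p,\cdot)+f(p)$, so that $f\le\phi$. Put $t=C_0+1$. If $d(p,x)<t$ then $f(x)\ge\phi(x)-\kappa t$. Otherwise take $q\in[p,x]$ with $d(p,q)=t$, and a cone $\psi\le f$ with $\psi(q)=f(q)$. Then $\psi(q)\ge\psi(p)$, so \eqref{eq:side} and \eqref{eq:morse} give
\[
f(x)\ge\psi(x)\ge f(q)+\mu(q,x)-C_0\ge\phi(x)-\kappa t-C_0 .
\]

\emph{Each interval $[\phi-C,\phi]$ with $\phi=\mu(1,\cdot)$ is finite.} Put $t=C_0+C+1$, and let $B$ be the ball of radius $t+R$ about $1$. For $f$ in the interval, record the set of restrictions $\psi|_B$ of the cones $\psi\le f$ with $\psi(1)\ge-C$. There are finitely many possible records. We show that $f'\ge f$ when $f$ and $f'$ have the same record; by symmetry they are then equal.

Given $x$, choose a cone $\psi\le f$ with $\psi(x)=f(x)$. Then $-C\le\psi(1)\le0$, so some cone $\psi'\le f'$ agrees with $\psi$ on $B$. If $x\in B$ we are done. Otherwise take $q\in[1,x]$ with $d(1,q)=t$. By \eqref{eq:morse},
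\[
\psi'(q)-\psi'(1)\ge\psi(q)\ge\mu(1,x)-C-\mu(q,x)\ge t-C_0-C>C_0-t .
\]
By \eqref{eq:side}, a path of least weight from the apex of $\psi'$ to $x$ passes through some $u\in B$. Therefore
\[
f'(x)\ge\psi'(x)=\psi(u)+\mu(u,x)\ge\psi(x)=f(x).
\]

These two facts show that $L$ has finite intervals and finitely many orbits. The stabilizer of $f$ acts freely on the finite nonempty set of cones in $[f,f+C]$, for large $C$. It is therefore finite, and so trivial.
\end{proof}

\begin{lem}\label{lem:onevertex}
Suppose $G_0$ has a weak Garside structure with $k$ orbits in which an element $z\in G_0$ acts as $\Delta$. Then $G_0*_{\langle z\rangle}(\langle z\rangle\times F_{k-1})$ is a Garside group, where $F_{k-1}$ is free of rank $k-1$.
\end{lem}

\begin{proof}
Let $\D$ be the set of orbits $\langle x,y\rangle$ of steps, with all $\langle x,x\rangle$ identified to $1$ and all $\langle x,x\Delta\rangle$ identified to $\Delta$. Put $\langle x,y\rangle\langle y,u\rangle=\langle x,u\rangle$ when $u\le x\Delta$, and $\langle x,y\rangle^*=\langle y,x\Delta\rangle$. The product is well defined and cancellative because the action is free. It is associative because a product of three nontrivial elements is defined, with either bracketing, exactly when they come from a chain in one interval $[x,x\Delta]$. The map $*$ is an involution because $\Delta$ acts as $z$. As a poset, $\D$ is a union of $k$ lattices $[x,x\Delta]$ glued at the top and bottom, so it is a lattice. By Proposition~\ref{prop:germ}, $\D$ presents a Garside group $G$.

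Let $W$ be the $2$-complex with vertex set $L$, an edge for each step $x<y$, and a triangle for each chain $x<y<u\le x\Delta$. Any two increasing paths from $x$ to $v$ are homotopic. This follows by induction on the size of $[x,v]$, since both can be rerouted through $v\wedge x\Delta$. Joining the vertices of a loop to a common upper bound now shows that $W$ is simply connected. So $G_0\backslash W$ has fundamental group $G_0$.

We obtain a presentation of $G$ from this complex by identifying its $k$ vertices, and then its $k$ loops labelled $\Delta$. The first operation adds $k-1$ free generators. The second makes them commute with $z$.
\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
Let $N$ be a closed complex hyperbolic manifold of complex dimension $m$; these exist for all $m$ \cite{borel}. Its fundamental group $\Gamma$ is torsion-free and hyperbolic. The class $e=c_1(N)$ is a nonzero multiple of the K\"ahler class, so $e^m\ne0$. Let $\widetilde\Gamma$ be the fundamental group of the circle bundle with Euler class $e$. By Lemmas~\ref{lem:hull} and~\ref{lem:onevertex}, the group
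\[
G=\widetilde\Gamma*_{\langle z\rangle}(\langle z\rangle\times F)
\]
is Garside for some finitely generated free group $F$. It is a central extension of $\Gamma*F$, its center is $\langle z\rangle$, and $\cd G=\cd\widetilde\Gamma=2m+1$.

Let $G'$ have finite index in $G$, and give it any weak Garside structure. The image $Q$ of $G'$ in $\Gamma*F$ has trivial center. So by Lemma~\ref{lem:central} a positive power of $\Delta$ acts as some $z^j\in G'$ with $j\ne0$. The map $G'/\langle z^j\rangle\to Q$ has finite kernel, and so induces an isomorphism on rational cohomology. Under it, the Euler class of $G'\to G'/\langle z^j\rangle$ corresponds to a class whose restriction to $Q\cap\Gamma$ is a nonzero multiple of the restriction of $e$. By transfer its $m$th power is nonzero. Theorem~\ref{thm:vanish} now gives $\|\Delta\|\ge3m+1$.
\end{proof}

\begin{quest}
Is $\ell(G)$ bounded by a function of $\cd G$? Is there, for each $n\ge2$, a Garside group with $e^n\neq0$ and $\|\Delta\|=3n+1$?
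\end{quest}

\end{document}
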